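\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\bs}{\bar s}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Exact amplitudes for dark matter annihilation into\\ Kaluza-Klein gravitons in warped extra dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}:
Dark matter on a brane of a warped extra dimension can annihilate into pairs of Kaluza-Klein (KK) gravitons. The amplitude is well behaved only if the whole KK tower is exchanged. This sum has so far been done in a high-energy expansion, or numerically with a truncated tower. We carry it out exactly. The resulting tree amplitude holds for all energies, masses and helicities, for dark matter of spin $0$, $1/2$ or $1$, and for arbitrary back-reaction of a stabilizing scalar. Beyond the masses and couplings of the external states, the geometry enters only through two form factors. For scalar dark matter in the unstabilized Randall-Sundrum model neither contributes to the s-wave, which is an elementary function of the masses. We also obtain the radion channels of that model in closed form, a lower bound on graviton pair production that is independent of the stabilization, and the exact large-mass asymptotics of the s-wave rate summed over all gravitational final states.

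\section{Introduction}

In the Randall-Sundrum (RS) model \cite{RS}, dark matter (DM) on the infrared brane interacts with the Standard Model (SM) through the KK gravitons $G_n$ and the radion $r$ \cite{Lee,Folgado}. If it is heavy enough, it also annihilates into these particles. Single diagrams for $\phi\phi\to G_iG_j$ grow like $s^3$. De Giorgi and Vogl showed that the growth drops to $s$ once every KK mode is exchanged in the $s$-channel \cite{dGV0}, and worked out the consequences for freeze-out in \cite{dGV}. Their analytic cross sections apply when the final-state masses are negligible. For general masses they summed twenty modes numerically, and they estimated the sum over final states by weighting each channel with its phase space.

The sum rules behind the cancellation have since been proved for general warping, for matter with spin and for stabilized models \cite{dGV2,Chiv1}. Equivalence theorems and double-copy relations give the leading high-energy terms in warped space \cite{Hang,Guo}, and in flat compactifications the double copy of KK graviton amplitudes is exact \cite{Li}. Chivukula et al.\ extended the freeze-out analysis to fermion and vector DM in a stabilized model, with numerically computed couplings \cite{Chiv2}. Donini et al.\ studied a three-brane model in which gravitational final states dominate, summing about a hundred modes \cite{Donini}. We are not aware of an analytic result for the full amplitude when the DM and KK masses are comparable. This is the regime in which these models are usually studied.

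In this paper we derive that result. The idea is that brane matter sees only the induced metric. Its spin-2 part obeys one ordinary differential equation in the fifth coordinate. Its spin-0 part is fixed by the Gauss constraint, which in the RS model says that the brane has zero scalar curvature. No sum rule is needed. We obtain:
\begin{itemize}
\item the amplitude for $\phi\phi\to G_iG_j$ at any energy, Eqs.~\eqref{master} and \eqref{hel}, and its fermion and vector counterparts;
\item the s-wave cross section for arbitrary masses, Eqs.~\eqref{swave} and \eqref{QRS}, and a lower bound on it that survives stabilization, Eq.~\eqref{bound};
\item the RS amplitudes for $G_nr$ and $rr$ in terms of Bessel functions, Eqs.~\eqref{MGr} and \eqref{Mrr};
\item the two leading terms of the inclusive s-wave rate at large DM mass, Eq.~\eqref{total}. The coefficient estimated as $0.6$ in \cite{dGV} is $32\pi/57-485\pi^2/4864\simeq0.78$.
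\end{itemize}

Several ingredients are known. Tree amplitudes were related to classical solutions in \cite{BB}, and the Gauss constraint on a brane was analysed in \cite{SMS}. The on-shell coupling of three KK gravitons has the Einstein-Hilbert form \cite{BH,LRR}. Langhoff pointed out that an exponential parametrization of the metric makes this manifest for any warp factor, and wrote the vertex as the square of the Yang-Mills vertex \cite{Langhoff}. Second-order perturbations of stabilized models were studied for static matter sources in \cite{KT}.

Section~\ref{sec:model} defines the model. The amplitudes and cross sections are derived in Sec.~\ref{sec:ann} and applied in Sec.~\ref{sec:pheno}, and Sec.~\ref{sec:concl} concludes. Two appendices treat DM with spin and prove the relations used in the text.

\section{The Randall-Sundrum model and its stabilization}\label{sec:model}

We use the mostly-plus signature. The bulk action on $S^1/\mathbb Z_2$ is
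\begin{equation}
\frac{\bar M_5^3}{2}\int d^5x\sqrt{-G}\,\big[R-(\partial\Phi)^2-2V(\Phi)\big].
\end{equation}
Each brane carries a potential for the Goldberger-Wise field $\Phi$ \cite{GW} and no curvature term. The DM is a minimally coupled real scalar $\phi$ of mass $m$ on the IR brane. The background is
\begin{equation}
ds^2=a^2\eta_{\mu\nu}dx^\mu dx^\nu+dy^2=a^2(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2).
\end{equation}
Dots denote $\partial_y$ and primes denote $\partial_z$. The IR brane is the upper end of the interval. We set $a=1$ there and measure all scales, including $\bar M_5$, in warped-down units. With $\HH=\dot a/a$, the background obeys
\begin{equation}\label{bg}
\dot\HH=-\tfrac13\dot\Phi^2,\qquad 12\HH^2=\dot\Phi^2-2V,\qquad \ddot\Phi+4\HH\dot\Phi=V_{,\Phi}.
\end{equation}
In the absence of matter, the junction conditions on a brane are
\begin{equation}\label{junction}
K^\mu{}_\nu=W(\Phi)\,\delta^\mu_\nu,\qquad \dot\Phi=-3W_{,\Phi},
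\end{equation}
where $K_{\mu\nu}$ is the extrinsic curvature and $W$ is proportional to the potential on that brane. We allow two cases. Either $\Phi$ is absent, which is the unstabilized RS model, or the background is smooth and $\dot\Phi$ has no zeros.

Define
\begin{equation}
D=a^{-3}\partial_z\,a^3\partial_z,\qquad \langle f\rangle=\int_{\rm UV}^{\rm IR}dz\,a^3f .
\end{equation}
The graviton profiles obey $D\psi_n=-m_n^2\psi_n$ with $\psi_n'=0$ on both branes. We normalize them to $\psi_n=1$ on the IR brane. The mode $G_n$ then couples to the energy-momentum tensor with strength $1/\Lambda_n$, where
\begin{equation}
\Lambda_n^2=2\bar M_5^3\langle\psi_n^2\rangle,\qquad \kappa_n\equiv2/\Lambda_n .
\end{equation}
We also need the bulk-to-brane propagator $h(z)$. It solves $(D+s)h=0$, with $h'=0$ on the UV brane and $h'=-1$ on the IR brane. By Green's identity, every function $u$ with $u'=0$ on both branes satisfies
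\begin{equation}\label{green}
u(z_{\rm IR})=\langle h\,(D+s)u\rangle .
\end{equation}

By the \emph{RS limit} we mean the unstabilized model at large warping, as used in \cite{dGV}. Let $\bar k$ be the warped-down curvature. In units $\bar k=1$ one has $a=1/z$ with $0<z\le1$, and
\begin{equation}\label{RSmodes}
\psi_n=\frac{z^2J_2(\gamma_nz)}{J_2(\gamma_n)},\qquad h=-\frac{z^2J_2(\gamma_sz)}{\gamma_sJ_1(\gamma_s)} .
\end{equation}
Here $\gamma_n=m_n/\bar k$ is the $n$th zero of $J_1$ and $\gamma_s=\sqrt s/\bar k$. All massive modes have the same coupling, $\Lambda^2=\bar M_5^3/\bar k$.

\section{Dark matter annihilation}\label{sec:ann}

All momenta are incoming: $p_1,p_2$ for the DM and $k_1,k_2$ for the massive gravitons $G_i,G_j$. Let $P=k_1+k_2$, $q=p_1-p_2$, $s=-P^2$ and $\Theta_{\mu\nu}=\eta_{\mu\nu}+P_\mu P_\nu/s$. We use
\begin{equation}
\begin{gathered}
\bar t=(p_1+k_1)^2+m^2,\qquad \bar u=(p_1+k_2)^2+m^2,\qquad \bs=\bar t+\bar u=s-m_i^2-m_j^2,\\
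\rho=2m_im_j/\bs,\qquad \lambda=\bs^2(1-\rho^2),\qquad \beta^2=1-4m^2/s .
\end{gathered}
\end{equation}
The cross section times the velocity $v=2\beta$ is
\begin{equation}\label{xsec}
\sigma v=\frac{\sqrt\lambda}{16\pi s^2(1+\delta_{ij})}\int_{-1}^1d\cos\theta\sum_{\rm pol}|\MM|^2 .
\end{equation}
Tensors $\e^\mu\e^\nu$ with $\e^2=\e\cdot k=0$ span the five polarizations of a graviton, so it suffices to consider these. We write $c=\e_1\cdot\e_2$, $b_1=\e_1\cdot k_2$ and $b_2=\e_2\cdot k_1$.

\subsection{The metric on the brane}

The tree amplitude has a single matter line. It therefore equals the amplitude for $\phi$ to propagate on the brane of a matter-free solution that contains the two gravitons \cite{BB}. We write the induced metric as a matrix exponential,
\begin{equation}
g=\exp\big(H_1+H_2+Xe^{iP\cdot x}\big),\qquad H_{1\mu\nu}=\kappa_i\,\e_{1\mu}\e_{1\nu}\,e^{ik_1\cdot x},
\end{equation}
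and similarly for $H_2$. The term $X$ is bilinear in the two waves and contains all $s$-channel exchange. We will show that, up to pure-gauge terms proportional to $P_\mu$ or $P_\nu$,
\begin{equation}\label{X}
X_{\mu\nu}=-\kappa_i\kappa_j\Big[F\,Y_\mu Y_\nu-\frac{\Delta+4S}{12s}\,c^2\eta_{\mu\nu}\Big],
\qquad Y=\tfrac c2(k_1-k_2)+b_1\e_2-b_2\e_1 .
\end{equation}
The spin-2 form factor is
\begin{equation}\label{F}
F=\langle h\,\psi_i\psi_j\rangle=\frac{\bs+\Delta}{\lambda},\qquad
\Delta(s)=12\Big\langle\frac{a'}{a}\,h'\psi_i'\psi_j'\Big\rangle .
\end{equation}
The second form of $F$ is Relation~1 of Appendix~\ref{app:rel}. In flat space $\Delta=0$, and in the RS limit
\begin{equation}\label{DeltaRS}
\Delta=\frac{12\,m_im_j}{J_1(\gamma_s)J_2(\gamma_i)J_2(\gamma_j)}\int_0^1dz\,z^2J_1(\gamma_sz)J_1(\gamma_iz)J_1(\gamma_jz).
\end{equation}
The spin-0 form factor $S(s)$ vanishes in the unstabilized model. In a stabilized model it is the value on the IR brane of the solution $U$ of
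\begin{equation}\label{Ueq}
\frac{d}{dy}\Big(\frac{\dot U}{a^2\dot\Phi^2}\Big)-\frac{2U}{3a^2}+\frac{s\,U}{a^4\dot\Phi^2}=a^2\dot\psi_i\dot\psi_j,
\qquad \Big(3W_{,\Phi\Phi}+\frac{\ddot\Phi}{\dot\Phi}\Big)a^2\dot U=sU\ \text{ on each brane}.
\end{equation}
The homogeneous problem is the known mode equation of the radion and the heavier scalars \cite{CGK}. The poles of $S$ thus lie at the scalar masses, and those of $\Delta$ at the graviton masses.

Up to pure-gauge terms, $X=X^{TT}+\frac13\Theta\,(\Theta\cdot X)$, where $X^{TT}$ is transverse and traceless (TT). We find the two parts in turn.

\paragraph{Spin-2 part.}
Consider bulk metrics of the form $a^2[e^{2\Omega}g_{\mu\nu}dx^\mu dx^\nu+e^{-4\Omega}dz^2]$, with $g=e^H$ and $\tr H=0$. The field $\Omega$ will describe the radion in Sec.~\ref{sec:radion} and is zero for now. Slicing the action along $z$, the terms that depend on $H$ are
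\begin{equation}\label{act}
\bar M_5^3\int d^4x\,\Big\langle R[g]-\tfrac14e^{6\Omega}\tr(g^{-1}g')^2-6g^{\mu\nu}\partial_\mu\Omega\,\partial_\nu\Omega\Big\rangle .
\end{equation}
Here $\tr(g^{-1}g')^2=\tr H'^2+O(H^4)$. Since $\det g$ is constant,
\begin{equation}\label{Runi}
R[g]=-\partial_\mu\partial_\nu g^{\mu\nu}+\tfrac14g^{\mu\nu}\partial_\mu g^{\alpha\beta}\partial_\nu g_{\alpha\beta}+\tfrac12g_{\mu\nu}\partial_\alpha g^{\mu\beta}\partial_\beta g^{\nu\alpha}.
\end{equation}
TT fields do not mix with other perturbations in the quadratic action. The source of $X^{TT}$ is therefore the cubic term of \eqref{act} evaluated on three TT fields. Up to a total derivative this term is
\begin{equation}
\tfrac14H^{\mu\nu}\partial_\mu H^{\alpha\beta}\partial_\nu H_{\alpha\beta}+\tfrac12H_{\mu\nu}\partial_\alpha H^{\mu\beta}\partial_\beta H^{\nu\alpha}.
\end{equation}
Inserting $H=\psi_iH_1+\psi_jH_2+\delta H$ gives $\frac12\kappa_i\kappa_j\psi_i\psi_j\,Y^\mu Y^\nu\delta H_{\mu\nu}$, in agreement with \cite{Langhoff}. The quadratic term gives $\frac12\delta H\cdot(D+s)X^{TT}$. Hence
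\begin{equation}
(D+s)X^{TT}=-\kappa_i\kappa_j\,\psi_i\psi_j\,(YY)^{TT},
\end{equation}
with Neumann conditions on both branes. By \eqref{green}, the value on the IR brane is $X^{TT}=-\kappa_i\kappa_jF\,(YY)^{TT}$. From $Y^2=\frac14c^2(s-2m_i^2-2m_j^2)$ and $P\cdot Y=\frac12c\,(m_j^2-m_i^2)$, the trace removed by the TT projection is
\begin{equation}\label{YTY}
Y\cdot\Theta\cdot Y=\frac{c^2\lambda}{4s}.
\end{equation}

\paragraph{Spin-0 part.}
At order $H_1H_2$, the three terms of \eqref{Runi} equal $\kappa_i\kappa_j$ times $cb_1b_2$, $\frac12c^2k_1\cdot k_2$ and $-cb_1b_2$. We add the linearized curvature of $X$ and use $2k_1\cdot k_2=-\bs$. The scalar curvature of the brane at this order is then
\begin{equation}\label{Rb}
R_{\rm brane}=-s\,\Theta\cdot X-\tfrac14\kappa_i\kappa_jc^2\bs .
\end{equation}
In the unstabilized model the Gauss constraint reads $R_{\rm brane}=K^2-K_{\mu\nu}K^{\mu\nu}+2V$. By \eqref{bg} and \eqref{junction} the right-hand side is $12\HH^2+2V=0$, to all orders in the perturbation. In a stabilized model, Relation~2 of Appendix~\ref{app:rel} gives $R_{\rm brane}=-\kappa_i\kappa_jc^2S$. In both cases
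\begin{equation}
\Theta\cdot X=-\kappa_i\kappa_j\,c^2\,\frac{\bs-4S}{4s}.
\end{equation}
Together with $X^{TT}$ and \eqref{YTY}, this proves \eqref{X}. The argument does not depend on the type of matter on the brane.

\subsection{Graviton final states}

Expanding the scalar action gives
\begin{equation}
\mathcal L_{\rm int}=\tfrac12\big(H-\tfrac12H^2\big)^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+\tfrac12e^{iP\cdot x}X^{\mu\nu}T_{\mu\nu},\qquad H=H_1+H_2 .
\end{equation}
Define
\begin{equation}\label{nt}
n_t=(\e_1\cdot p_1)(\e_2\cdot p_2)+\tfrac14c\,\bar t,\qquad n_u=(\e_1\cdot p_2)(\e_2\cdot p_1)+\tfrac14c\,\bar u .
\end{equation}
The cubic vertex is $\kappa(\e\cdot p)^2$, and the contact vertex supplies the cross terms of $n_t^2/\bar t$ and $n_u^2/\bar u$. The $t$-channel, $u$-channel and contact diagrams therefore sum to $\kappa_i\kappa_j(n_t^2/\bar t+n_u^2/\bar u-c^2\bs/16)$. For the remaining term we use the matrix element $T_{\mu\nu}=\frac12(q_\mu q_\nu-s\Theta_{\mu\nu})$, whose trace is $-(s+2m^2)$, and the identity $q\cdot Y=2(n_t-n_u)$. With \eqref{X} and \eqref{YTY} we obtain our main result,
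\begin{equation}\label{master}
\boxed{\ \MM=\frac{4}{\Lambda_i\Lambda_j}\bigg[\frac{n_t^2}{\bar t}+\frac{n_u^2}{\bar u}-\frac{\bs+\Delta}{\lambda}(n_t-n_u)^2+c^2\,\frac{(s-4m^2)\Delta-8(s+2m^2)S}{48s}\bigg].\ }
\end{equation}
It includes the exchange of every graviton and every scalar mode. As for any tree amplitude, widths must be added close to the poles.

\paragraph{Helicity amplitudes.}
We rearrange \eqref{master} with
\begin{equation}
\frac{n_t^2}{\bar t}+\frac{n_u^2}{\bar u}=\frac{\bar t\bar u}{\bs}\Big(\frac{n_t}{\bar t}+\frac{n_u}{\bar u}\Big)^2+\frac{(n_t-n_u)^2}{\bs}.
\end{equation}
In the centre-of-mass frame let $G_i$ move along the third axis with momentum $k=\sqrt{\lambda/4s}$, and let $\vec p_1\propto(\sin\theta,0,\cos\theta)$. Then $4\bar t\bar u=\bs^2-\beta^2\lambda\cos^2\theta\equiv\mathcal D$. We expand each $\e$ in the two transverse unit vectors and the longitudinal one. The latter is $(k,0,0,E_i)/m_i$ for $G_i$ and $(-k,0,0,E_j)/m_j$ for $G_j$, where $E_{i,j}$ are the energies. The three bilinears in $\e_1,\e_2$ then become $3\times3$ matrices,
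\begin{equation}
2\Big(\frac{n_t}{\bar t}+\frac{n_u}{\bar u}\Big)\to\mathsf A,\qquad n_t-n_u\to\frac{\beta\sqrt\lambda}{4}\,\mathsf B,\qquad c\to\mathsf C={\rm diag}(1,1,1/\rho).
\end{equation}
Using $\bs=2(E_iE_j+k^2)$, their non-zero entries are
\begin{equation}
\begin{aligned}
\mathsf A_{11}&=1-2s\bs\beta^2\sin^2\theta/\mathcal D,\qquad \mathsf A_{22}=1, &\quad \mathsf B_{11}&=\mathsf B_{22}=-\cos\theta,\\
\mathsf A_{13}&=-2m_jE_i\,s\beta^2\sin2\theta/\mathcal D, & \mathsf B_{13}&=\sqrt s\,\sin\theta/m_j,\\
\mathsf A_{31}&=-2m_iE_j\,s\beta^2\sin2\theta/\mathcal D, & \mathsf B_{31}&=\sqrt s\,\sin\theta/m_i,\\
\mathsf A_{33}&=2m_im_j(\bs-2s\beta^2\cos^2\theta)/\mathcal D, & \mathsf B_{33}&=(s+m_i^2+m_j^2)\cos\theta/(2m_im_j).
\end{aligned}
\end{equation}
General graviton polarizations are symmetric traceless $3\times3$ matrices $\mathsf e_1,\mathsf e_2$. With the notation $[\mathsf A]=\tr(\mathsf e_1\mathsf A\,\mathsf e_2\mathsf A^T)$, all 25 amplitudes are given by
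\begin{equation}\label{hel}
\Lambda_i\Lambda_j\MM=\frac{\mathcal D}{4\bs}[\mathsf A]-\frac{\beta^2}{4}\big(\rho^2\bs+\Delta\big)[\mathsf B]+\Big(\frac{\beta^2\Delta}{12}-\frac{3-\beta^2}{3}S\Big)[\mathsf C].
\end{equation}
No cancellation of growing terms is left in this formula. At fixed angle and large $s$ we have $[\mathsf A]=O(1)$, $[\mathsf B],[\mathsf C]=O(s^2)$ and $\rho^2\bs=O(1/s)$. Away from their poles, $\Delta$ and $S$ are $O(s^{-3/2})$ by Appendix~\ref{app:rel}. Each term is therefore at most $O(s)$, the behaviour found with sum rules in \cite{dGV0,Chiv1}.

\paragraph{The s-wave.}
At $\beta=0$ we have $\mathsf A={\rm diag}(1,1,\rho)$, and $\Delta$ drops out. The two gravitons have equal helicity. With $\hat S=4S/\bs$, and in units of $\bs/(4\Lambda_i\Lambda_j)$, the amplitudes for helicity $\pm2$, $\pm1$ and $0$ are
\begin{equation}
1-\hat S,\qquad \rho-\hat S/\rho,\qquad \tfrac13\big[1+2\rho^2-\hat S(1+2/\rho^2)\big].
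\end{equation}
Equation \eqref{xsec} then gives, for $m_i+m_j<2m$,
\begin{equation}\label{swave}
\begin{gathered}
(\sigma v)_{ij}=\frac{m^2\,\zeta^3\sqrt{1-\rho^2}}{288\pi(1+\delta_{ij})\Lambda_i^2\Lambda_j^2}\;Q,\qquad
\zeta=1-\frac{m_i^2+m_j^2}{4m^2},\qquad \rho=\frac{m_im_j}{2m^2\zeta},\\
Q=18(1-\hat S)^2+18(\rho-\hat S/\rho)^2+\big[1+2\rho^2-\hat S(1+2/\rho^2)\big]^2 .
\end{gathered}
\end{equation}
In the unstabilized model, for any amount of warping, this is
\begin{equation}\label{QRS}
\boxed{\ Q=19+22\rho^2+4\rho^4 .\ }
\end{equation}
Since $\Delta$ enters only through $X^{TT}$, it affects only the $J=2$ partial wave. For two scalars that amplitude is $O(\beta^2)$, so $\Delta$ first appears in $\sigma v$ at order $v^4$.

\paragraph{Comparison with the light-graviton limit.}
Take $m_{i,j}\ll\sqrt s$ in the RS limit, away from the poles, so that the $\Delta$ terms are negligible. Let $d=1-\beta^2\cos^2\theta$ and $\alpha=1-2\beta^2\sin^2\theta/d$. For the linear polarizations $+,\times$ and helicity $0$, Eq.~\eqref{hel} gives, in units of $s/4\Lambda^2$,
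\begin{equation}
\begin{gathered}
\MM_{++}=\tfrac12d(1+\alpha^2),\qquad \MM_{\times\times}=d\alpha,\qquad \MM_{+0}=\MM_{0+}=d(1-\alpha^2)/\sqrt{12},\\
\MM_{00}=\tfrac16d(1+\alpha^2)-\tfrac23\beta^2\cos^2\theta .
\end{gathered}
\end{equation}
The angular average of the sum of squares is $\frac{19}9-\frac{194}{27}\beta^2+\frac{1369}{135}\beta^4+\dots$ at small $\beta$, and $\frac{52}{45}$ at $\beta=1$. For $i\neq j$ and $w=s/4m^2$ these give, respectively,
\begin{equation}
\sigma\simeq\frac{19m^2}{576\pi\Lambda^4\sqrt{w-1}}\Big[1-\frac{217}{114}(w-1)+\frac{7927}{2280}(w-1)^2\Big],\qquad
\sigma\simeq\frac{13\,s}{2880\pi\Lambda^4}.
\end{equation}
Both agree with the expressions obtained from Feynman rules and sum rules in \cite{dGV}.

\subsection{Radion final states}\label{sec:radion}

In this subsection and the next we work in the RS limit, where the radion is massless. It is the mode $\Omega=\omega(x)/a^2$ in \eqref{act} \cite{CGR}, and a normalized plane wave has amplitude $\omega_0=1/(\sqrt6\Lambda)$. The induced metric is now $e^{2\omega}g$.

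The cubic terms of \eqref{act} that contain $\Omega$ are $-\frac32\Omega\tr H'^2$ and $6H^{\mu\nu}\partial_\mu\Omega\,\partial_\nu\Omega$. For the final states $G_n(k_1)\,r(k_2)$ and $rr$ they give
\begin{equation}
X^{TT}_{Gr}=-6\kappa_n\omega_0F_{Gr}\,(\e_1\e_1)^{TT},\qquad X^{TT}_{rr}=-24\,\omega_0^2F_{rr}\,(k_1k_1)^{TT},
\end{equation}
with $F_{Gr}=\langle h\,a^{-3}(a\psi_n')'\rangle$ and $F_{rr}=\langle h\,a^{-4}\rangle$. Relation~3 of Appendix~\ref{app:rel} evaluates these integrals. With $\bs=s-m_n^2$,
\begin{equation}\label{Fr}
F_{Gr}=-\frac{m_n^2}{\bs}+\frac{4\bar k\sqrt s\,m_n^2}{\bs^2}\frac{J_2(\gamma_s)}{J_1(\gamma_s)}+\frac{8\bar k^2m_n^4}{\bs^3},\qquad
F_{rr}=-\frac{J_3(\gamma_s)}{s\,J_1(\gamma_s)} .
\end{equation}

The Gauss constraint $R[e^{2\omega}g]=0$ now gives $R[g]=6e^{-\omega}\Box_ge^{\omega}$. At second order $R[g]=-s\,\Theta\cdot X$, so $\Theta\cdot X=-6\kappa_n\omega_0b_1^2/s$ for $G_nr$ and $\Theta\cdot X=-6\omega_0^2$ for $rr$. The same constraint makes minimal and conformal coupling of $\phi$ equivalent. The field $e^\omega\phi$ is therefore a conformally coupled scalar on $g$ with mass $me^\omega$. Its one-radion and two-radion vertices are $-2m^2\omega_0$ and $-4m^2\omega_0^2$, and the spin-0 part of $X$ contributes $-\frac13m^2\,\Theta\cdot X$. Adding the diagrams gives
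\begin{align}
\MM_{Gr}&=-\frac{1}{\sqrt6\Lambda^2}\bigg\{4m^2\Big[\frac{(\e_1\cdot p_1)^2}{\bar t}+\frac{(\e_1\cdot p_2)^2}{\bar u}-\frac{b_1^2}{s}\Big]+F_{Gr}\big[3(\e_1\cdot q)^2-\beta^2b_1^2\big]\bigg\},\label{MGr}\\
\MM_{rr}&=\frac1{6\Lambda^2}\bigg\{\frac{4m^4s}{\bar t\bar u}-2m^2+\frac{s\beta^2}{2}(3\cos^2\theta-1)\frac{J_3(\gamma_s)}{J_1(\gamma_s)}\bigg\}.\label{Mrr}
\end{align}
At threshold only helicity $0$ contributes to \eqref{MGr}, with $\MM_{Gr}=-\bs/(12\Lambda^2)$, while $\MM_{rr}=m^2/(3\Lambda^2)$. Hence
\begin{equation}\label{radswave}
(\sigma v)_{nr}=\frac{m^2}{288\pi\Lambda^4}\Big(1-\frac{m_n^2}{4m^2}\Big)^3,\qquad (\sigma v)_{rr}=\frac{m^2}{576\pi\Lambda^4}.
\end{equation}
For large $\gamma_s$ away from the poles, $F_{Gr}\to-m_n^2/s$ and $F_{rr}\to1/s$. Expanding in $w-1$ then reproduces the coefficients $-19/6$, $1453/120$ and $137/24$ found for these channels in \cite{dGV}.

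\subsection{Total cross section}

Let $x_n=m_n/2m$. The sum of \eqref{swave} and \eqref{radswave} over all open channels is
\begin{equation}\label{calN}
(\sigma v)_{RS}=\frac{m^2\,\mathcal N}{288\pi\Lambda^4},\qquad
\mathcal N=\frac12+\sum_{x_n<1}(1-x_n^2)^3+\frac12\sum_{x_i+x_j<1}f(x_i,x_j).
\end{equation}
Here $f=\zeta^3\sqrt{1-\rho^2}\,(19+22\rho^2+4\rho^4)$, and the last sum runs over ordered pairs. This finite sum is the complete two-body s-wave rate into gravitational states. The factor $\mathcal N$ depends only on $m/m_1$.

As in \cite{dGV}, let $N=m/(\pi\bar k)$ be the DM mass in units of the asymptotic level spacing. Relation~4 of Appendix~\ref{app:rel} shows that
\begin{equation}\label{total}
\boxed{\ \mathcal N=2IN^2-\frac{424}{35}N+O(N^{1/2}),\qquad I=\frac{8\pi}3-\frac{485\pi^2}{1024}\simeq3.703 .\ }
\end{equation}
The leading term depends only on the five-dimensional Planck mass,
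\begin{equation}
(\sigma v)_{RS}\to\frac{I}{144\pi^3}\frac{m^4}{\bar M_5^6}\simeq8.3\times10^{-4}\,\frac{m^4}{\bar M_5^6},
\end{equation}
and applies for $\bar k\ll m\ll\bar M_5$. Reference~\cite{dGV} wrote the total as $c_NN^2\sigma_{G_1G_1}$ and estimated $c_N\approx0.6$ at large $N$. A pair of identical light gravitons contributes $19/2$ to $\mathcal N$. At threshold we therefore find
\begin{equation}
c_N=\frac{4I}{19}-\frac{848}{665N}+O(N^{-3/2})\simeq0.780-\frac{1.28}{N}.
\end{equation}
The negative correction accounts for the rise of $c_N$ with $N$ reported there.

\section{Phenomenology}\label{sec:pheno}

\subsection{Dependence on the stabilization}

For given masses and couplings of the two gravitons, the stabilizing sector enters \eqref{swave} through the single number $\hat S$. At fixed $s>0$ away from the poles, Eq.~\eqref{Ueq} shows that $S=O(\dot\Phi^2)$. Equation \eqref{QRS} is thus recovered when the back-reaction is small.

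Strong back-reaction cannot switch the channel off. Write $Q=|\vec u-\hat S\vec u\,'|^2$, with $\vec u=(\sqrt{18},\sqrt{18}\,\rho,1+2\rho^2)$ and $\vec u\,'$ the same vector with $\rho\to1/\rho$. The minimum over $\hat S$ is $|\vec u\times\vec u\,'|^2/|\vec u\,'|^2$, so
\begin{equation}\label{bound}
Q\ \ge\ 18\,(1-\rho^2)^2\,\frac{4+27\rho^2+4\rho^4}{4+22\rho^2+19\rho^4}.
\end{equation}
This holds for every background allowed in Sec.~\ref{sec:model}. As $\rho\to0$, the bound approaches $18/19$ of the unstabilized value.

\subsection{Annihilation at late times}

Indirect searches probe the limit $v\to0$. There, annihilation of scalar DM into SM particles proceeds through the radion alone, since graviton exchange is d-wave. If the SM and radion masses are negligible, the cross section is $\sigma=(1+2m^2/s)^2s/(288\pi\beta\Lambda^4)$ \cite{dGV}. This gives $(\sigma v)_{SM}=m^2/(16\pi\Lambda^4)$, and
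\begin{equation}
(\sigma v)_{RS}/(\sigma v)_{SM}=\mathcal N/18 .
\end{equation}
At $m=2m_1$ the open graviton pairs are $(1,1)$, $(1,2)$, $(1,3)$ and $(2,2)$. They contribute $6.45$, $7.77$, $2.70$ and $2.14$ to \eqref{calN}. The radion channels add $2.01$, so $\mathcal N\simeq21.1$. Every term of $\mathcal N$ is non-decreasing in $m/m_1$ by Relation~4. Gravitational final states therefore dominate the two-body rate at $v\to0$ for all $m\ge2m_1$, by a factor that grows like $m^2/m_1^2$. This reverses the ordering found in \cite{dGV} at freeze-out temperatures, where the graviton resonances enhance the SM channels.

For Dirac DM the energy-momentum tensor vanishes at threshold, so the SM channels have no s-wave. Graviton pair production does have one, given in \eqref{diracs}.

\section{Conclusions}\label{sec:concl}

The exchange of the full KK tower in the annihilation of brane matter can be summed exactly. It amounts to the second-order induced metric \eqref{X}, which contains one spin-2 and one spin-0 form factor. This gives the amplitudes into graviton pairs at all energies, in a form that needs no truncation of the tower. In the unstabilized model the s-wave of scalar DM is elementary in every channel, and its sum over channels has the asymptotics \eqref{total}. The analytic cross sections of \cite{dGV} follow as limits.

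The results hold at tree level and for two-derivative actions without brane curvature terms. Final states containing radions were treated only in the RS limit. We have not repeated the relic-density scans of \cite{dGV,Chiv2,Donini}. The amplitudes given here can replace the truncated sums in such scans, and since they hold at any velocity they also apply to freeze-in.

\appendix

\section{Fermion and vector dark matter}\label{app:spin}

The $s$-channel contribution is $\frac12X\cdot T$ for any spin, with $X$ given by \eqref{X}. Only the $t$-channel, $u$-channel and contact diagrams have to be recomputed.

\subsection{Dirac fermion}

We use $\{\gamma^\mu,\gamma^\nu\}=-2\eta^{\mu\nu}$, spinors with $(\slashed p_1+m)u=0=\bar v(\slashed p_2-m)$, and the vierbein $e^{H/2}$. The cubic vertex is $\frac12\kappa(\e\cdot p)\slashed\e$, with $p$ along the fermion line. The contact vertex comes from the term $H^2/8$ of the inverse vierbein and from the spin connection, $-\frac i{16}H_{\alpha\mu}\partial_\nu H^\alpha{}_\rho\,\bar\chi\gamma^{\mu\nu\rho}\chi$. It equals
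\begin{equation}\label{fcontact}
\frac{\kappa_i\kappa_jc}{16}\,\bar v\big[\gamma^{\mu\nu\rho}\e_{2\mu}(k_1-k_2)_\nu\e_{1\rho}-(\e_2\cdot q)\slashed\e_1-(\e_1\cdot q)\slashed\e_2\big]u=\frac{\kappa_i\kappa_jc}{4}(\tilde n_t+\tilde n_u),
\end{equation}
where we used the Dirac equation and defined
\begin{equation}
\tilde n_t=\tfrac14\bar v\,\slashed\e_2(\slashed p_1+\slashed k_1-m)\slashed\e_1u,\qquad
\tilde n_u=\tfrac14\bar v\,\slashed\e_1(\slashed p_1+\slashed k_2-m)\slashed\e_2u .
\end{equation}
With $T_{\mu\nu}=\frac14\bar v(\gamma_\mu q_\nu+\gamma_\nu q_\mu)u$ and $n_{t,u}$ from \eqref{nt}, the full amplitude is
\begin{equation}
\MM=\frac4{\Lambda_i\Lambda_j}\Big[\frac{n_t\tilde n_t}{\bar t}+\frac{n_u\tilde n_u}{\bar u}-\frac F2(n_t-n_u)\,\bar v\slashed Yu-\frac{\Delta+4S}{24s}\,c^2m\,\bar vu\Big].
\end{equation}
At threshold the last two terms vanish and $n_t=n_u\to\bs\mathsf A/8$. Only $\gamma^{123}$ contributes to \eqref{fcontact}, and the spin average of $|\bar v\gamma^{123}u|^2$ is $2m^2$. In units of $k|\bar v\gamma^{123}u|/(2\Lambda_i\Lambda_j)$, the amplitudes for helicity $\pm2$, $\pm1$ and $0$ have moduli $1$, $\rho/2$ and $0$. For any stabilization we thus have
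\begin{equation}\label{diracs}
(\sigma v)_{ij}=\frac{m^2\,\zeta^3(1-\rho^2)^{3/2}(4+\rho^2)}{128\pi(1+\delta_{ij})\Lambda_i^2\Lambda_j^2}.
\end{equation}

\subsection{Vector}

A Proca field is equivalent to a Maxwell field with momentum $\pm m$ along an auxiliary flat direction. Let $\hat p_{1,2}=(p_{1,2},\pm m)$, let $e_{1,2}$ be the DM polarization vectors, and set $f_b^{MN}=\hat p_b^Me_b^N-\hat p_b^Ne_b^M$. The vertices follow from $-\frac14(e^{-H})^{MK}(e^{-H})^{NL}F_{MN}F_{KL}$. Absorption of graviton $a$ by vector $b$ gives $\kappa$ times the conserved current
\begin{equation}
j_{ab}=(\e_a\cdot p_b)^2e_b-(\e_a\cdot p_b)(\e_a\cdot e_b)\,\hat p_b+\big[(\e_a\cdot e_b)(p_b\cdot k_a)-(\e_a\cdot p_b)(e_b\cdot k_a)\big]\e_a .
\end{equation}
Using the Feynman-gauge propagator and adding the contact term, we find
\begin{equation}
\begin{aligned}
\MM=\kappa_i\kappa_j\Big\{&\frac{j_{11}\cdot j_{22}}{\bar t}+\frac{j_{12}\cdot j_{21}}{\bar u}+(\e_1f_1\e_2)(\e_1f_2\e_2)\\
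&+\frac c2\big[(\e_1f_1)\cdot(\e_2f_2)+(\e_2f_1)\cdot(\e_1f_2)\big]\Big\}+\frac12X\cdot T .
\end{aligned}
\end{equation}
Here $(\e f)^N=\e_Mf^{MN}$ and $T_{\mu\nu}=-f_{1\mu M}f_{2\nu}{}^M-f_{1\nu M}f_{2\mu}{}^M+\frac12\eta_{\mu\nu}f_{1MN}f_2^{MN}$.

\section{Form factor relations}\label{app:rel}

\paragraph{Relation 1: $\Delta$.}
Let $u=\psi_i\psi_j$ and $v=\psi_i'\psi_j'$. Both have zero derivative on the branes, and on the IR brane $u=1$ and $v=0$. The mode equation gives
\begin{equation}
(D+s)u=\bs u+2v,\qquad (D+s)v=\bs v+2m_i^2m_j^2u-6\ell,\qquad \ell\equiv a^{-3}(a^2a'v)' .
\end{equation}
Applying \eqref{green} to each equation yields
\begin{equation}
1=\bs F+2\langle hv\rangle,\qquad 0=\bs\langle hv\rangle+2m_i^2m_j^2F-6\langle h\ell\rangle .
\end{equation}
Eliminating $\langle hv\rangle$ gives $\lambda F-\bs=-12\langle h\ell\rangle$. One integration by parts turns this into \eqref{F}.

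Since $\ell$ vanishes on the branes, Green's identity gives $s\langle h\ell\rangle=[a^3h\ell']_{\rm UV}^{\rm IR}-\langle hD\ell\rangle$. If $\sqrt s$ stays a fixed distance from the KK masses, the standard Liouville-Green estimate \cite{Olver} gives $h=O(s^{-1/2})$. Hence $\Delta=O(s^{-3/2})$.

\paragraph{Relation 2: $S$.}
Use Gaussian normal coordinates, $ds^2=dy^2+a^2g_{\mu\nu}dx^\mu dx^\nu$, and write $\delta\Phi=\dot\Phi\,\xi$. The quantities
\begin{equation}
\xi,\qquad E=2\dot\Phi^2\dot\xi,\qquad R=R[g],\qquad \tau=\tfrac12\tr(g^{-1}\dot g),\qquad \KK=\tfrac14\tr(g^{-1}\dot g)^2
\end{equation}
all vanish at first order. We keep their $H_1H_2$ parts, so that $\KK=\frac12\kappa_i\kappa_jc^2\dot\psi_i\dot\psi_j$. They obey
\begin{align}
6\HH\tau-\KK-R/a^2&=E+24\HH\dot\HH\xi,\label{e1}\\
\dot\tau+2\HH\tau+\KK&=-E+(4\ddot\HH+8\HH\dot\HH)\xi,\label{e2}\\
\dot R&=-a^{-6}\partial_y(a^8\KK)+2s\dot\Phi^2\xi .\label{e3}
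\end{align}
The first two are the Gauss constraint $K^2-K_{\mu\nu}K^{\mu\nu}-R/a^2=\dot\Phi^2-2V$ and the equation $R_{yy}=\dot\Phi^2+\frac23V$, simplified with \eqref{bg}. The third follows from the variation
\begin{equation}
\dot R=-R^{\mu\nu}\dot g_{\mu\nu}+\nabla^\mu(\nabla^\nu\dot g_{\mu\nu}-2\nabla_\mu\tau).
\end{equation}
In its first term we use the first-order Ricci tensor $-\frac12m_n^2\psi_nH_{\mu\nu}$ of each wave, together with $\partial_y(a^4\dot\psi_n)=-m_n^2a^2\psi_n$. By the Codazzi equation, the bracket in its second term equals $2\dot\Phi\,\partial_\mu\delta\Phi$.

In terms of $\vartheta=a^2(\tau-4\dot\HH\xi)+s\xi$, Eqs.~\eqref{e1} and \eqref{e2} become
\begin{equation}\label{e4}
a^2E=6\HH(\vartheta-s\xi)-a^2\KK-R,\qquad \dot\vartheta=-a^2\KK-\tfrac13a^2E+s\dot\xi .
\end{equation}
Differentiate the first of these, and use the second together with \eqref{e3}. All explicit terms in $\KK$ and $\xi$ cancel, leaving
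\begin{equation}\label{e5}
\partial_y(a^4E)=-2a^2\dot\Phi^2\vartheta .
\end{equation}
Set $a^4E=\kappa_i\kappa_jc^2U$. Inserting \eqref{e5} into the second equation of \eqref{e4} gives the differential equation in \eqref{Ueq}.

A second-order displacement of the slicing shifts $\xi$ by a function of $x^\mu$ alone, so it leaves $U$ unchanged. We may therefore treat each brane in coordinates in which it lies at fixed $y$. There \eqref{junction} gives
\begin{equation}
\KK=0,\qquad \vartheta=s\xi,\qquad E=-2\dot\Phi^2\big(3W_{,\Phi\Phi}+\ddot\Phi/\dot\Phi\big)\xi .
\end{equation}
With \eqref{e5} this is the boundary condition in \eqref{Ueq}. On the IR brane the first equation of \eqref{e4} reduces to $R=-E=-\kappa_i\kappa_jc^2S$, as claimed.

For large $s$, write $U=a^6\dot\Phi^2\dot\psi_i\dot\psi_j/s+U_1$. The first term and its derivative vanish on the branes. Thus $U_1$ solves the same boundary problem with a source of order $1/s$. Away from the poles the Green function is $O(s^{-1/2})$, as in Relation~1, and so $S=O(s^{-3/2})$.

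\paragraph{Relation 3: $F_{Gr}$ and $F_{rr}$.}
Set $\bar k=1$, so that $D=\partial_z^2-3z^{-1}\partial_z$. By \eqref{green}, $F_{Gr}$ is the value at $z=1$ of the Neumann solution of $(D+s)u=-m_n^2z^2\psi_n+2z\psi_n'$. We have
\begin{equation}
D(z^2\psi_n)=-m_n^2z^2\psi_n+4z\psi_n'-4\psi_n,\qquad D(z\psi_n')=-m_n^2(z\psi_n'+2\psi_n).
\end{equation}
The solution is therefore
\begin{equation}
u=-\frac{m_n^2}{\bs}z^2\psi_n+\frac{2(s+m_n^2)}{\bs^2}z\psi_n'+\frac{8m_n^4}{\bs^3}\psi_n-\frac{4s\,m_n^2}{\bs^2}h,
\end{equation}
where the last term enforces $u'(1)=0$. Similarly, $Dz^4=0$ shows that the Neumann solution of $(D+s)u=z^4$ is $(z^4+4h)/s$. Setting $z=1$ and using $J_1(x)+J_3(x)=4J_2(x)/x$ gives \eqref{Fr}. At $s=0$ we find $F_{Gr}=1-8/\gamma_n^2$, which is the radion sum rule of \cite{dGV0}.

\paragraph{Relation 4: $\mathcal N$.}
Let $r_\pm=1-(x\pm x')^2$. Then $\zeta=(r_++r_-)/2$ and $\rho\zeta=(r_--r_+)/2$, and
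\begin{equation}\label{frr}
f(x,x')=\sqrt{r_+r_-}\;\Big[\frac{45}4(r_++r_-)^2-30\,r_+r_-+\frac{16\,r_+^2r_-^2}{(r_++r_-)^2}\Big].
\end{equation}
Let $I$ be the integral of $f$ over the triangle $x,x'>0$, $x+x'<1$. Substitute $r_\pm=\cos^2\varphi_\pm$ and use the symmetry $r_+\leftrightarrow r_-$. This gives $I=\frac{\pi^2}8\,\overline{\sqrt{r_+r_-}\,f}$, where the bar is the average over $\varphi_\pm\in[0,\pi/2]$.

The first four moments of $r_\pm$ are $\frac12,\frac38,\frac5{16},\frac{35}{128}$. The two polynomial terms of \eqref{frr} then contribute $315/128$ to the average. For the third we use that the average of $1/(r+r_-)$ over $\varphi_-$ is $1/\sqrt{r(1+r)}$. Dividing $r_-^3$ by $(r_++r_-)^2$ and averaging over $\varphi_-$ first, we get
\begin{equation}
\overline{\Big(\frac{r_+^3r_-^3}{(r_++r_-)^2}\Big)}=\frac12\,\overline{r_+^3}-2\,\overline{r_+^4}+\frac1\pi\int_0^1\frac{r^4\,dr}{\sqrt{1-r^2}}\Big(2+\frac1{2(1+r)}\Big)=\frac4{3\pi}-\frac{25}{64}.
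\end{equation}
Hence $I=\frac{\pi^2}8\big(\frac{64}{3\pi}-\frac{485}{128}\big)$, which is the value in \eqref{total}.

Next we compare the sum with the integral. Let $\eta=1/2N$. The asymptotics of the zeros of $J_1$ give $x_n=\eta(n+\frac14)+O(\eta/n)$. The double sum in \eqref{calN} is thus a midpoint rule with cells of side $\eta$ covering $x,x'>3\eta/4$. By \eqref{frr} and $r_+\le r_-$, the function $f$ and its first and second derivatives are $O(r_+^{1/2})$, $O(r_+^{-1/2})$ and $O(r_+^{-3/2})$. There are three sources of error:
\begin{itemize}
\item The $O(N)$ cells next to the edge $r_+=0$ each contribute $O(\eta^{1/2})$.
\item The $l$th diagonal of cells from that edge contributes $O\big(N\eta^2(l\eta)^{-3/2}\big)$, and these sum to $O(N^{1/2})$.
\item Away from the edge, the shifts $O(\eta/n)$ contribute $O(\log N)$.
\end{itemize}
The two missing strips are evaluated with $f(0,x)=19(1-x^2)^3$ and $\int_0^1(1-x^2)^3dx=16/35$. We obtain
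\begin{equation}
\sum f(x_i,x_j)=4IN^2-57\cdot\tfrac{16}{35}N+O(N^{1/2}),\qquad \sum(1-x_n^2)^3=2\cdot\tfrac{16}{35}N+O(1),
\end{equation}
which proves \eqref{total}.

Finally, we show that $f$ increases with $m$. Both $r_\pm$ do, so it suffices that $f=\sqrt{r_+r_-}\,\zeta^2Q$ increases with each of them. For $0\le\rho<1$ we have $\partial(\zeta^2Q)/\partial r_-=\zeta(19+22\rho+8\rho^3-4\rho^4)>0$. Also,
\begin{equation}
\frac{1}{\zeta\sqrt{r_+r_-}}\frac{\partial f}{\partial r_+}=\frac{Q}{2(1-\rho)}+19-22\rho-8\rho^3-4\rho^4\ \ge\ \frac{19}2(1+\rho)+19-34\rho>0 .
\end{equation}

\end{document}
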